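\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\ws{\mathbf w}
\newcommand\zs{\mathbf z}
\newcommand\alphas{\boldsymbol\alpha}
\newcommand\betas{\boldsymbol\beta}
\newcommand\HD{\mathcal H}
\newcommand\one{\mathbf 1}
\newcommand\HFKa{\widehat{\mathrm{HFK}}}
\newcommand\HFa{\widehat{HF}}
\newcommand\CFa{\widehat{CF}}

\begin{document}

\title{A short proof that grid diagrams compute knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Manolescu, Ozsv\'ath and Sarkar
that the homology of a grid complex is knot Floer homology, up to a
standard tensor factor and with both absolute gradings. A $2\times2$
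matrix identity replaces the neck-stretching argument, and the gradings
are found without holomorphic triangles, grid moves or the skein relation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Knot Floer homology, due to Ozsv\'ath and Szab\'o~\cite{Knots} and to
Rasmussen~\cite{Ras}, assigns to a knot $K\subset S^3$ a vector space
\[
\HFKa(K)=\bigoplus_{d,s\in\Z}\HFKa_d(K,s)
\]
over $\F=\Z/2\Z$, with a Maslov grading $d$ and an Alexander grading $s$.
It is defined by counting holomorphic curves in a Heegaard diagram with two
basepoints. Manolescu, Ozsv\'ath and Sarkar~\cite{MOS} discovered that one
can count rectangles in a grid instead. This paper gives a simpler proof of
their theorem. We begin with its statement.

A \emph{grid diagram} $\Gamma$ of size $n\geq2$ is the square $[0,n]^2$, cut
into unit cells, with disjoint sets $\ws$ and $\zs$ of white and black dots
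at centers of cells. There is one dot of each color in every row and every
column. Join white to black in each row and black to white in each column,
with vertical segments crossing over horizontal ones. We assume that the
result is the projection of a knot $K$. Gluing opposite sides turns the
square into a torus.

We identify each cell with its center, and put
$Q=\{(\pm\frac12,\pm\frac12)\}$ and $u=(\frac12,\frac12)$. Thus the corners
of a cell $c$ are the points $c+v$ with $v\in Q$. For a function $F$ and a
finite set $Y$, we write $F(Y)=\sum_{p\in Y}F(p)$.

A \emph{generator} is a set $\x$ of $n$ lattice points on the torus, one on
each horizontal and each vertical circle. A \emph{domain from $\x$ to $\y$}
is an integer combination $D$ of cells whose horizontal boundary
$\partial_hD$ satisfies $\partial(\partial_hD)=\y-\x$. We regard $D$ as a
function on cells, and set
\[
P_\x(D)=\frac14\sum_{v\in Q}D(\x+v).
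\]
If $\x$ and $\y$ share exactly $n-2$ points, then two of the domains from
$\x$ to $\y$ are embedded rectangles. Their lower left and upper right
corners lie in $\x$, and their other corners in $\y$. Such a rectangle is
\emph{empty} if its interior misses $\x$. The grid complex $C(\Gamma)$ has the
generators as a basis over $\F$, and
\[
\partial\x=\sum_\y\#\{\text{empty rectangles from $\x$ to $\y$ containing
no dot}\}\cdot\y .
\]

The Maslov grading is determined by
\begin{equation}
\label{eq:M}
M(\x)-M(\y)=P_\x(D)+P_\y(D)-2D(\ws),\qquad M(\ws-u)=1-n,
\end{equation}
where $D$ is any domain from $\x$ to $\y$. Let $a(p)$ be minus the winding
number of the projection about the lattice point $p$. This function vanishes
on the boundary of the square, so it descends to the torus. The Alexander
grading is
\begin{equation}
\label{eq:A}
A(\x)=a(\x)-\frac S8-\frac{n-1}2,\qquad
S=\sum_{v\in Q}\bigl(a(\zs+v)+a(\ws+v)\bigr).
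\end{equation}
Finally, $V$ denotes the bigraded space $\F_{(0,0)}\oplus\F_{(-1,-1)}$.

\begin{theorem}[Manolescu--Ozsv\'ath--Sarkar {\cite[Theorem 1.1]{MOS}}]
\label{thm:main}
If $\Gamma$ is a grid diagram of size $n$ for a knot $K$, then there is an
isomorphism of bigraded vector spaces
\[
H_*(C(\Gamma),\partial)\cong\HFKa(K)\otimes V^{\otimes(n-1)}.
\]
\end{theorem}

As in~\cite{MOS}, we read the grid as a Heegaard diagram with $2n$
basepoints. Recognizing its holomorphic curves as rectangles is the short
part of the proof. Most of the work lies in three other steps, and we
replace each of them.

The main one is to show that an extra pair of basepoints contributes a
factor of $V$. The enlarged complex is a mapping cone. In~\cite{MOS},
following~\cite{Links}, its map is computed by stretching a neck, expressing
moduli spaces as fibered products, degenerating a second time, and counting
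boundary degenerations. We do not compute the map at all. Counting curves
that cross one new basepoint once gives a chain map, and one matrix entry of
the chain map equation says that the unknown map is null-homotopic. The only
new curve that has to be counted is a bigon.

The second step is the absolute Maslov grading, which~\cite{MOS} follows
through a sequence of handleslides using triangles. We use instead that this
grading does not depend on the black dots. After moving them, the knot is
trivial and $\ws-u$ is the only generator of least Alexander grading, so its
Maslov grading can be read off from $V^{\otimes(n-1)}$.

The third step is the absolute Alexander grading, for which~\cite{MOS}
outlines an argument with grid moves and the skein relation. We obtain it
from the index of a single domain, a translate of the function $a$.

Section~\ref{sec:basepoints} lists the foundational facts we use and treats
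extra basepoints. Section~\ref{sec:proof} identifies the gradings and the
differential, and Section~\ref{sec:example} works out an example.

\medskip
\noindent\textbf{Further remarks.}
The later treatments of extra basepoints in~\cite{MO,Sarkar,Zemke} also rest
on neck stretching. Another route to the two-dimensional factor goes through
decompositions of sutured manifolds~\cite[Section 9]{Polytope}; it needs the
surface decomposition theorem and does not give the absolute gradings. None
of these results is used here. We take as known the construction of the hat
theory, its invariance with a \emph{fixed} number of basepoints, and the
other basic facts stated in Section~\ref{sec:basepoints}. The
paper~\cite{MOS} also has variants of Theorem~\ref{thm:main} for links and
for $CFK^-$, which we do not discuss.

\medskip
\noindent\textbf{Acknowledgements.}
The Heegaard-theoretic reading of a grid, the local picture with two circles,
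the admissibility argument, and the corner count in the last proof all come
from~\cite{MOS}. The operator $\Phi$ below is one of the basepoint maps
studied in~\cite{BL,Sarkar,Zemke}. The closest precedent for our use of it is
in the combinatorial theory, where rectangles crossing one marking supply
homotopies, notably in the proof of stabilization invariance;
see~\cite{MOST} and~\cite[Chapters 4 and 5]{OSS}. Writing the Alexander
grading as half the difference of two Maslov gradings is also standard, and a
combinatorial counterpart of Lemma~\ref{lem:alex} appears
in~\cite[Section 4.7]{OSS}.

\section{Knot Floer homology with extra basepoints}
\label{sec:basepoints}

A \emph{$2k$-pointed diagram} $\HD=(\Sigma,\alphas,\betas,\ws,\zs)$ consists
of a genus $g$ Heegaard surface for $S^3$, a system of $g+k-1$ attaching
circles for each handlebody, and two sets of $k$ basepoints. The circles
$\alphas$ cut $\Sigma$ into $k$ planar pieces $A_i$, the circles $\betas$ cut
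it into $k$ planar pieces $B_i$, and each piece contains one point of $\ws$
and one of $\zs$. Join $\ws$ to $\zs$ within the $A_i$ and $\zs$ to $\ws$
within the $B_i$, and push these arcs into the respective handlebodies. We
always assume that they form a knot $K$.

We count curves in $\Sigma\times[0,1]\times\R$, as in~\cite{Lip}, for a
generic almost complex structure, and we identify a homology class of curves
with its domain $D$. Any two generators are joined by a domain, since the
ambient manifold is $S^3$. The index of a domain from $\x$ to $\y$ is
\begin{equation}
\label{eq:index}
\mu(D)=e(D)+P_\x(D)+P_\y(D),
\end{equation}
where $e$ is the Euler measure and $P_\x$ is the sum of the average
multiplicities at the points of $\x$ \cite[Corollary 4.10]{Lip}. If
$\mu(D)=1$, let $c(D)\in\F$ be the number of curves with domain $D$, up to
translation. We say that $D$ \emph{misses} a set of basepoints if it vanishes
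at each of them. We use the following basic facts about these counts.

\begin{enumerate}
\item[(F1)] The domain of a curve is nonnegative, and the projection of the
curve to $\Sigma$ avoids every open region of multiplicity zero. A curve of
index at most zero consists of trivial strips \cite[Section 3]{Lip}.

\item[(F2)] If $D$ has index two and misses $\ws$, or has index two and
misses $\zs$, then $\sum c(D_1)c(D_2)=0$, summed over the ways of writing $D$
as a juxtaposition of two domains of index one. This is the identity which
proves $\partial^2=0$ in the hat theory \cite[Section 4]{HolDisk},
\cite[Section 8]{Lip}. No boundary degenerations arise, because each $A_i$
and $B_i$ contains a forbidden basepoint.

\item[(F3)] An empty embedded bigon or rectangle has $c(D)=1$; see
\cite[Section 9]{Ras} or \cite[Section 3]{SW}. For a bigon this is the
Riemann mapping theorem. For a rectangle, the map to the strip is the
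quotient by the unique conformal involution exchanging opposite corners.
\end{enumerate}

Let $\CFa(\HD,\ws)$ be the complex whose differential counts, with weights
$c(D)$, the index one domains missing $\ws$. Let $(C(\HD),\partial)$ be the
complex which counts those missing $\ws\cup\zs$. The sums are finite because
$\HD$ is automatically admissible. Indeed, a periodic domain missing $\ws$ has
the form $\sum t_i(A_i-B_i)$, where $w_i\in A_i\cap B_i$. Its multiplicities
at $\zs$ add up to zero. If it is nonnegative they all vanish, so by following
the knot we find that the $t_i$ are equal and the domain is zero.

Joining $w_1$ to each of $w_2,\dots,w_k$ by a tube gives a singly pointed
diagram for $\#^{k-1}(S^1\times S^2)$ whose hat complex is $\CFa(\HD,\ws)$.
The standard computation of $\HFa$ for that
manifold~\cite[Section 9]{HolDisk} gives
\begin{equation}
\label{eq:rank}
\dim H_*(\CFa(\HD,\ws))=2^{k-1}.
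\end{equation}
Define $M_\ws$ by $M_\ws(\x)-M_\ws(\y)=\mu(D)-2D(\ws)$, together with the
requirement that the top nonzero degree of this homology be $0$. Define
$M_\zs$ in the same way from $\zs$, and put
\[
A_\HD=\frac{M_\ws-M_\zs}{2}-\frac{k-1}{2},
\qquad\text{so that}\qquad
A_\HD(\x)-A_\HD(\y)=D(\zs)-D(\ws).
\]
Then $A_\HD$ filters $\CFa(\HD,\ws)$, with associated graded complex
$C(\HD)$. When $k=1$, the homology of $C(\HD)$ is by definition $\HFKa(K)$.
Its Maslov grading is $M_\ws$, and its Alexander grading differs from $A_\HD$
by a constant. We need two more standard facts.

\begin{enumerate}
\item[(F4)] For fixed $K$ and \emph{fixed} $k$, the space $H_*(C(\HD))$ does
not depend on $\HD$, as a space graded by $M_\ws$ and, up to an overall shift,
by $A_\HD$.

This is invariance under ordinary Heegaard moves. Two such diagrams present
the exterior of $K$ with $2k$ meridional sutures, so they are related by
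isotopies, handleslides and index one/two stabilizations away from the
basepoints \cite[Proposition 2.15]{Juhasz}. These moves induce homotopy
equivalences of $\CFa(\HD,\ws)$ respecting the relative grading and
filtration \cite{HolDisk,Knots,Links}; see \cite[Section 2]{Zemke} for a
statement with any fixed number of basepoints. An equivalence matches the top
degrees in homology, so it preserves $M_\ws$.

\item[(F5)] The bigraded space $\HFKa(K)$ is nonzero, is unchanged by
reversing the orientation of $K$, and satisfies
$\dim\HFKa_*(K,s)=\dim\HFKa_*(K,-s)$ \cite[Section 3]{Knots}.
\end{enumerate}

\begin{proposition}
\label{prop:extra}
Let $\HD$ be a $2k$-pointed diagram for $K$, and grade $C(\HD)$ by
$(M_\ws,A_\HD)$. Then
$H_*(C(\HD))\cong\HFKa(K)\otimes V^{\otimes(k-1)}$ as bigraded spaces.
\end{proposition}

By (F4), we may add basepoints in whatever way is convenient. Choose
$w\in\ws$ and a small disk $N$ about it, disjoint from the attaching circles
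and the other basepoints. In $N$, draw round circles $\alpha_0$ and $\beta_0$
meeting in two points. They enclose a lens and two crescents. Delete $w$, put
a black basepoint $z'$ in the lens, and put white basepoints $w'$ and $w''$
in the crescents, as in Figure~\ref{fig:local}. This gives a $(2k+2)$-pointed
diagram $\HD'$, with basepoint sets $\ws'$ and $\zs'$. It presents the same
knot, with a small zigzag through $\Sigma$ in place of the intersection at
$w$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[dotted] (0,0) ellipse (3.2 and 1.95);
\draw[dashed,thick] (-0.6,0) circle (1.2);
\draw[thick] (0.6,0) circle (1.2);
\draw (-1.2,0.15) circle (2pt); \node at (-1.2,-0.2) {$w'$};
\fill (0,0.15) circle (2pt);    \node at (0,-0.2) {$z'$};
\draw (1.2,0.15) circle (2pt);  \node at (1.2,-0.2) {$w''$};
\node at (-2.15,0.4) {$\alpha_0$};
\node at (2.15,0.4) {$\beta_0$};
\node at (0,1.55) {$m$};
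\node at (3.2,-1.2) {$\partial N$};
\end{tikzpicture}
\caption{\textbf{Adding two basepoints.} The multiplicity of a domain just
outside the two circles is denoted by $m$.}
\label{fig:local}
\end{figure}

\begin{lemma}
\label{lem:split}
There is an isomorphism $H_*(C(\HD'))\cong H_*(C(\HD))\otimes V$ which
preserves the Maslov grading, and preserves the Alexander grading up to an
overall shift.
\end{lemma}

\begin{proof}
Name the points of $\alpha_0\cap\beta_0$ so that the lens goes from
$\theta^+$ to $\theta^-$. The crescents then go from $\theta^-$ to
$\theta^+$. The generators of $\HD'$ are $\x^\pm=\x\cup\{\theta^\pm\}$, where
$\x$ is a generator of $\HD$. Let $D$ be a domain in $\HD'$, and let $m$ be
its multiplicity along $\partial N$. The four multiplicities around
$\theta^+$ satisfy
\begin{equation}
\label{eq:corner}
m+D(z')-D(w')-D(w'')=
\begin{cases}
\phantom{-}0&\text{if $D$ goes from $\x^+$ to $\y^+$ or from $\x^-$ to $\y^-$,}\\
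\phantom{-}1&\text{if $D$ goes from $\x^+$ to $\y^-$,}\\
-1&\text{if $D$ goes from $\x^-$ to $\y^+$.}
\end{cases}
\end{equation}
The two diagrams have the same surface, and we use one almost complex
structure, generic for both. By (F1), a curve with $m=0$ is the same thing as
the disjoint union of a curve over $N$ and a curve for $\HD$ missing $w$. The
indices of the two parts add.

\smallskip
\emph{Two exact sequences.}
Suppose that $D\geq0$ misses $\ws'$. By~\eqref{eq:corner}, it cannot go from
$\x^-$ to $\y^+$. If it preserves the sign, then $m=D(z')=0$, so $D$ vanishes
on $N$, and its curves are curves for $\HD$ with a trivial strip added. Hence
there are short exact sequences of complexes
\begin{gather}
0\to\CFa(\HD,\ws)\to\CFa(\HD',\ws')\to\CFa(\HD,\ws)\to0,\label{eq:ses1}\\
0\to C(\HD)\to C(\HD')\to C(\HD)\to0.\label{eq:ses2}
\end{gather}
In each, the $\x^-$ span the subcomplex and the $\x^+$ span the quotient.

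\smallskip
\emph{Gradings.}
Any two generators of $\HD$ are joined by a domain missing $w$, as we may
subtract multiples of $\Sigma$. The same domain serves in $\HD'$, so
$\x\mapsto\x^+$ preserves both relative gradings. The lens shows that $\x^-$
is one lower than $\x^+$ in both gradings. By~\eqref{eq:rank}, the three terms
of~\eqref{eq:ses1} have homology of dimensions $2^{k-1}$, $2^k$ and $2^{k-1}$,
so the connecting map vanishes. The top degree of the middle homology is
therefore that of the quotient, and it follows that
$M_{\ws'}(\x^+)=M_\ws(\x)$. It remains to show that the connecting map
of~\eqref{eq:ses2} vanishes too.

\smallskip
\emph{The null-homotopy.}
Let $\partial'$ be the differential of $C(\HD')$. Define an endomorphism
$\Phi$ of $C(\HD')$ by counting the index one domains which have $D(w')=1$ and
miss all other basepoints. Apply (F2) to the index two domains with these same
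multiplicities; they all miss $\zs'$. The result is
\begin{equation}
\label{eq:chain}
\Phi\partial'+\partial'\Phi=0.
\end{equation}
If a domain counted by $\Phi$ goes from $\x^-$ to $\y^+$,
then~\eqref{eq:corner} gives $m=0$. Its part inside $N$ is the crescent
containing $w'$, which has index one. The part of the curve outside $N$ thus
has index zero, and is trivial by (F1). So $\x=\y$, and the count is $1$ by
(F3). Listing the generators $\x^+$ first, we have
\[
\partial'=\begin{pmatrix}\partial&0\\ f&\partial\end{pmatrix},
\qquad
\Phi=\begin{pmatrix}h&\mathrm{id}\\ {*}&{*}\end{pmatrix}
\]
for some maps $f$ and $h$. The upper left entry of~\eqref{eq:chain} reads
\[
f=\partial h+h\partial .
\]
The connecting map of~\eqref{eq:ses2} is induced by $f$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extra}]
Start with a doubly pointed diagram for $K$, apply Lemma~\ref{lem:split} a
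total of $k-1$ times, and then use (F4). This gives the required isomorphism,
except for a possible overall shift of the Alexander grading.

To see that the shift is zero, we compare average gradings, taken over a
homogeneous basis. Exchanging $\ws$ and $\zs$ reverses $K$ and does not change
the complex $C(\HD)$. By the preceding paragraph and (F5), the gradings $M_\ws$
and $M_\zs$ therefore have the same average on $H_*(C(\HD))$. So the average of
$A_\HD$ is $-(k-1)/2$. By the symmetry in (F5), this is also the average
Alexander grading of $\HFKa(K)\otimes V^{\otimes(k-1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Take the horizontal circles of the torus as $\alphas$ and the vertical ones as
$\betas$. This makes $\Gamma$ a $2n$-pointed diagram $\HD$ for $K$, with the
generators and domains described in the introduction. Every region is a
square, of Euler measure zero, so~\eqref{eq:index} becomes
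\begin{equation}
\label{eq:gridindex}
\mu(D)=P_\x(D)+P_\y(D).
\end{equation}

For a function $F$ on cells or on lattice points, define its mixed difference
by
\[
\delta F(p)=F(p+u)+F(p-u)-F(p+\bar u)-F(p-\bar u),
\qquad \bar u=(\tfrac12,-\tfrac12).
\]
This is a function on lattice points or on cells, respectively. A function $D$
on cells is a domain from $\x$ to $\y$ exactly when
$\delta D=\one_\x-\one_\y$, where $\one_Y$ is the indicator function of $Y$.
Now view $a$ as a two-chain on the dual grid. Its boundary is the reversed
projection, whose horizontal segments run from $\zs$ to $\ws$. Thus
\begin{equation}
\label{eq:da}
\delta a=\one_\zs-\one_\ws.
\end{equation}
Summation by parts on the torus gives
\begin{equation}
\label{eq:relA}
A_\HD(\x)-A_\HD(\y)=\sum_c D(c)\,\delta a(c)=\sum_p\delta D(p)\,a(p)
=a(\x)-a(\y).
\end{equation}
By~\eqref{eq:gridindex} and~\eqref{eq:relA}, the differences $M_\ws-M$ and
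$A_\HD-A$ are constant. The next two lemmas show that both constants vanish.

\begin{lemma}
\label{lem:maslov}
We have $M_\ws(\ws-u)=M_\zs(\zs-u)=1-n$. In particular, $M_\ws=M$.
\end{lemma}

\begin{proof}
Since the colors can be exchanged, it is enough to treat $\ws$. Translate the
torus so that $\ws-u=\{(i,\sigma(i))\}$, where $\sigma$ is a permutation of
$\{0,\dots,n-1\}$ with $\sigma(0)=0$. The definition of $M_\ws$ does not
involve the black dots, so we may replace them by $\ws-(1,0)$.

The new projection runs to the right along the bottom row, and then returns
above it, one column at a time. It is a simple closed curve, oriented
counterclockwise, and its function $a$ is
\[
a(i,j)=\begin{cases}-1&\text{if }1\leq j\leq\sigma(i),\\
\phantom{-}0&\text{otherwise.}\end{cases}
\]
So a generator $\x=\{(i,\tau(i))\}$ has $a(\x)\geq1-n$, with equality exactly
when $1\leq\tau(i)\leq\sigma(i)$ for all $i\geq1$. In that case $\tau(0)=0$,
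and $\sum\tau(i)=\sum\sigma(i)$ forces $\tau=\sigma$.

By~\eqref{eq:relA}, $\ws-u$ is therefore the only generator of least Alexander
grading, and it spans the homology in that grading. The unknot has
$\HFKa=\F_{(0,0)}$, so by Proposition~\ref{prop:extra} the homology of the new
diagram is $V^{\otimes(n-1)}$. The part of this space in least Alexander
grading has Maslov grading $1-n$.
\end{proof}

\begin{lemma}
\label{lem:alex}
We have $A_\HD=A$.
\end{lemma}

\begin{proof}
We first claim that $G(v)=a(\zs+v)+a(\ws-v)$ is the same for all $v\in Q$.
Consider a row, with dots $z$ and $w$. The increment of $a$ up a vertical edge
of this row has one fixed value on the edges crossed by the segment from $w$
to $z$, and is zero on the others. When $v$ changes from
$(\epsilon,-\frac12)$ to $(\epsilon,\frac12)$, the contribution of the row to
$G$ changes by the increment on the edge with midpoint $z+(\epsilon,0)$, minus
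the increment on the edge with midpoint $w-(\epsilon,0)$. The segment contains
both midpoints or neither, so the change is zero. The same argument for
columns proves the claim. Since $S=\sum_vG(v)$, we get
\begin{equation}
\label{eq:S}
S/4=a(\zs-u)+a(\ws+u).
\end{equation}

Now put $D(c)=a(c+u)$. By~\eqref{eq:da}, this is a domain from $\zs-u$ to
$\ws-u$. It has $D(\ws)=a(\ws+u)$, and $\mu(D)=S/4$ by~\eqref{eq:gridindex}.
Using Lemma~\ref{lem:maslov} and then~\eqref{eq:S}, we find
\begin{align*}
M_\ws(\zs-u)-M_\zs(\zs-u)&=M_\ws(\zs-u)-M_\ws(\ws-u)\\
&=S/4-2a(\ws+u)\\
&=2a(\zs-u)-S/4 .
\end{align*}
Comparison with~\eqref{eq:A} shows that $A_\HD$ and $A$ agree at $\zs-u$, and
hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:extra} and the two lemmas, we need only show
that $C(\HD)$ and $C(\Gamma)$ have the same differential. An empty rectangle
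has index one by~\eqref{eq:gridindex}, and it is counted once by (F3).
Conversely, let $D\geq0$ be a domain from $\x$ to $\y$ which has index one and
misses the dots. We show that it is an empty rectangle.

The Maslov grading drops, so $\x\neq\y$, and at least four points belong to
exactly one of $\x$ and $\y$. At each of them $\delta D=\pm1$, so each
contributes at least $\frac14$ to~\eqref{eq:gridindex}. Hence there are exactly
four such points, and around each of them $D$ is $1$ on one cell and $0$ on the
other three.

Choose $p\in\x\setminus\y$. The occupied cell lies to the upper right or the
lower left of $p$, so one of the two rectangles from $\x$ to $\y$ agrees with
$D$ around $p$. Call it $r$, and let $(i_0,j_0)$ be the cell diagonally
opposite to the occupied one at $p$. Then $D(i_0,j_0)=0$, and $r$ vanishes on
the row and on the column of this cell. Since $\delta(D-r)=0$, it follows that
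\[
D(i,j)=r(i,j)+D(i,j_0)+D(i_0,j)
\]
for every cell $(i,j)$. All terms are nonnegative, and every row and column
contains a dot, at which the left side is zero. Thus $D(i,j_0)=D(i_0,j)=0$ for
all $i$ and $j$, and $D=r$. The four corners already account for the whole
index, so $r$ is empty.
\end{proof}

\section{An example}
\label{sec:example}

We illustrate the normalizations on the left-handed trefoil. Take $n=5$, with
$\ws-u=\{(i,i)\}$ and $\zs=\ws+(2,0)$. With the origin at the lower left, the
values of $-a$ are
\[
\begin{matrix}
0&0&1&1&1\\
0&1&2&2&1\\
0&1&2&1&0\\
0&1&1&0&0\\
0&0&0&0&0
\end{matrix}
\]
Here $G(\pm u)=0-6$ and $G(\pm\bar u)=-2-4$, in agreement with the proof of
Lemma~\ref{lem:alex}. So $S=-24$ and $A(\x)=a(\x)+1$. The least value of $A$ is
attained only by $\ws-u$, which has $(M,A)=(-4,-5)$. Removing the factor
$V^{\otimes4}$ shows that the lowest term of $\HFKa$ is one-dimensional and
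lies in $(M,A)=(0,-1)$, as is known for this knot.

\end{document}
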